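\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\Conn}{\mathop{\mbox{\Large $\#$}}}
\newcommand{\qqed}{\hfill$\Box$}

\begin{document}

\title[Moment-angle manifolds of neighbourly spheres]{A short proof of the connected sum decomposition for moment-angle manifolds of neighbourly spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 57S12; Secondary 55Q15, 55Q20}
\keywords{moment-angle manifold, neighbourly sphere, connected sum, Whitehead product}

\begin{abstract}
Membrillo Solis and Theriault proved that every odd dimensional neighbourly sphere has a moment-angle manifold with the homotopy type of a connected sum of products of two spheres. We give a short proof of this theorem, and of its version for generalized moment-angle manifolds, using only classical algebraic topology. A single dimension count shows both that the homology below the top degree is spherical and that the manifold receives a degree one map from a connected sum with the same Betti numbers.
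\end{abstract}

\maketitle

\section{Introduction}

Toric topology attaches a closed manifold to every triangulated sphere. These manifolds can be very complicated, but for some families of triangulations they turn out to be connected sums of products of spheres. The purpose of this paper is to give a short and self-contained proof that, up to homotopy, the odd dimensional neighbourly spheres are such a family.

We begin with the definitions. For a simplicial complex $K$ with vertex set $[m]=\{1,\ldots,m\}$ and an integer $k\geq 2$, the \emph{generalized moment-angle complex} is the polyhedral product
\[(D^{k},S^{k-1})^{K}=\bigl\{(x_{1},\ldots,x_{m})\in (D^{k})^{m} : \{i : x_{i}\notin S^{k-1}\}\in K\bigr\}.\]
The case $k=2$ is the \emph{moment-angle complex} $\zk$. For $I\subseteq [m]$, the \emph{full subcomplex} $K_{I}$ is formed by the faces of $K$ that are contained in $I$. A triangulation of $S^{2n+1}$, where $n\geq 0$, is \emph{neighbourly} if any $n+1$ of its vertices form a face.

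The first connected sum decompositions were found for polygons by McGavran~\cite{M}. Bosio and Meersseman~\cite[Section 11]{BM} conjectured that they exist for the boundaries of neighbourly polytopes, and Gitler and L\'opez de Medrano~\cite{GLdM} treated even dimensional polytopes by means of the $h$-cobordism theorem. Kovyrshina and Panov~\cite{KP} recently extended this to starshaped neighbourly spheres of odd dimension. The last two results give diffeomorphisms, but they require $K$ to come from a polytope or a complete fan. With no such hypothesis, Stanton and Theriault~\cite{ST} showed that $\zk$ with its top cell removed has the homotopy type of a wedge of spheres, and Amelotte and Briggs~\cite{AB} determined the rational homotopy type of $\zk$. Membrillo Solis and Theriault~\cite[Theorem 1.1]{MT} then obtained the integral statement.

\begin{theorem}
\label{main}
For every neighbourly triangulation $K$ of $S^{2n+1}$, the manifold $\zk$ has the homotopy type of a connected sum of products of two spheres.
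\end{theorem}

As usual, the empty connected sum is a sphere; it occurs when $K$ is the boundary of a simplex. Theorem~\ref{main} is the case $k=2$ of the next result, which is~\cite[Theorem 1.2]{MT} with the summands made explicit.

\begin{theorem}
\label{general}
Suppose that $K$ is a neighbourly triangulation of $S^{2n+1}$ with vertex set $[m]$, and write $b_{I}$ for the rank of $\widetilde{H}_{n}(K_{I})$. For every $k\geq 2$,
\[(D^{k},S^{k-1})^{K}\simeq\Conn_{\emptyset\neq I\subseteq [m-1]}
\bigl(S^{n+1+(k-1)|I|}\times S^{n+1+(k-1)(m-|I|)}\bigr)^{\# b_{I}}.\]
\end{theorem}

The proof in~\cite{MT} starts from the suspension splitting of~\cite{BBCG} and the desuspension theorems of~\cite{ST}. It computes the integral cohomology ring, deduces the rational homotopy type from a theorem of Stasheff, and then examines the Hilton--Milnor components of the top attaching map case by case. The last case, that of the torsion components, is settled by counting the vertices that support a Whitehead product and retracting onto a full subcomplex.

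That vertex count~\cite[Section 5, Case 3(ii)]{MT} is the idea we keep. Our contribution is to show that it makes all the other steps unnecessary, for two reasons. First, the count applies to every full subcomplex and to all components at once, torsion or not (Lemma~\ref{key}). Used inductively it produces the wedge of spheres, so no splitting or desuspension theorem is needed. Second, the top attaching map does not have to be identified. It is enough to write it as $\sum[\iota_{\alpha},y_{\alpha}]$, where $\iota_{\alpha}$ runs over half of the spheres and nothing is known about the classes $y_{\alpha}$. Any such expression gives a degree one map from a connected sum, and a comparison of ranks shows that this map is a homotopy equivalence. So the cohomology ring is never computed and rational homotopy theory is not used.

The results we quote are Alexander and Poincar\'e duality, the Hurewicz and Whitehead theorems, the standard properties of Whitehead products, and Hilton's theorem on wedges of spheres.

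\section{The homology of moment-angle manifolds of neighbourly spheres}
\label{sec:homology}

This section sets up notation and records three well known facts, with their proofs. From now on $K$ and $k$ are as in Theorem~\ref{general}, and homology has integer coefficients. Put
\[Z=(D^{k},S^{k-1})^{K},\qquad d(I)=n+1+(k-1)|I|,\qquad N=2n+2+(k-1)m.\]
Writing $I^{c}=[m]\setminus I$, we have $d(I)+d(I^{c})=N$, and $d(I)\geq 2$ when $I\neq\emptyset$.

Fix a basepoint $\ast\in S^{k-1}$. For $I\subseteq [m]$ let
\[Z_{I}=\{x\in Z : x_{i}=\ast\mbox{ for all }i\notin I\},\]
and let $\rho_{i}\colon Z\to Z$ be the map that replaces the $i$th coordinate by $\ast$. The maps $\rho_{i}$ are commuting idempotents, and $\rho_{i}$ retracts $Z_{I}$ onto $Z_{I\setminus i}$. The first lemma is the additive form of Hochster's formula; compare~\cite[Theorem 4.5.8]{BP}.

\begin{lemma}
\label{hochster}
Each $Z_{I}$ is simply-connected, and there are decompositions
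\[\widetilde{H}_{\ast}(Z_{I})=\bigoplus_{\emptyset\neq J\subseteq I}G_{J},\qquad
G_{J}\cong\widetilde{H}_{\ast-1-(k-1)|J|}(K_{J}),\]
under which the inclusions among the spaces $Z_{I}$ induce the inclusions of summands.
\end{lemma}

\begin{proof}
Give $D^{k}$ three cells $\ast$, $s$, $e$ of dimensions $0$, $k-1$, $k$, so that $\partial e=s$ and $\partial s=0$. Then $Z_{I}$ has one cell $c(\sigma,J)$ for each $J\subseteq I$ and $\sigma\in K_{J}$, including $\sigma=\emptyset$. It is the product of $e$ in the coordinates $\sigma$, of $s$ in the coordinates $J\setminus\sigma$, and of $\ast$ elsewhere, and its dimension is $(k-1)|J|+|\sigma|$. With suitable orientations, the cells having a fixed $J$ span a copy of the augmented simplicial chain complex of $K_{J}$, shifted up by $1+(k-1)|J|$. This gives the decompositions. There is only one $0$-cell, and any $1$-cell is of the form $c(\emptyset,\{i\})$ and bounds the disc $c(\{i\},\{i\})$, so $Z_{I}$ is simply-connected.
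\end{proof}

In particular, $G_{[m]}$ is a copy of $\mathbb{Z}$ in degree $N$. The other summands are described by the next lemma, which is the only place where neighbourliness is used; compare~\cite[Section 11]{BM} and~\cite[Section 6]{ST}.

\begin{lemma}
\label{alexander}
If $\emptyset\neq J\subsetneq [m]$ then $G_{J}$ is free abelian of rank $b_{J}$ and is concentrated in degree $d(J)$. Moreover, $b_{J}=b_{J^{c}}$.
\end{lemma}

\begin{proof}
Each of $K_{J}$ and $K_{J^{c}}$ contains the $n$-skeleton of the simplex on its vertices, so its reduced homology and cohomology vanish below degree $n$. The complement of $|K_{J^{c}}|$ in $|K|\cong S^{2n+1}$ deformation retracts onto $|K_{J}|$, so Alexander duality gives
\[\widetilde{H}_{j}(K_{J})\cong\widetilde{H}^{2n-j}(K_{J^{c}}).\]
The right side is zero for $j>n$, and for $j=n$ it is the free abelian group $\mathrm{Hom}(\widetilde{H}_{n}(K_{J^{c}}),\mathbb{Z})$.
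\end{proof}

The last fact is~\cite[Theorem 4.1.4]{BP} when $k=2$.

\begin{lemma}
\label{manifold}
The space $Z$ is a closed orientable topological $N$-manifold.
\end{lemma}

\begin{proof}
Removing a boundary point from $D^{k}$ leaves the half-space $\mathbb{R}^{k-1}\times [0,\infty)$. Doing this in each coordinate shows that $Z$ is covered by open sets homeomorphic to
\[\mathbb{R}^{(k-1)m}\times\bigl\{t\in [0,\infty)^{m} : \{i : t_{i}>0\}\in K\bigr\}.\]
The second factor is the open cone on $|K|$, so it is homeomorphic to $\mathbb{R}^{2n+2}$. Finally, $Z$ is compact and simply-connected.
\end{proof}

\section{A dimension count}
\label{sec:count}

In this section the groups $G_{J}$ for $J\neq [m]$ are realized by spheres, in a way that is compatible with the retractions $\rho_{i}$. The tool is the following theorem of Hilton~\cite{H}.

\begin{theorem}
\label{hilton}
Let $X$ be a finite wedge of spheres of dimension at least $2$, and let $\iota_{\alpha}$ denote the inclusions of the spheres. There is a family of iterated Whitehead products $w\colon S^{|w|}\to X$ of the maps $\iota_{\alpha}$, in which the $\iota_{\alpha}$ themselves count as products of length one, such that for every $q\geq 2$ the homomorphism
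\[\bigoplus_{w}\pi_{q}(S^{|w|})\longrightarrow\pi_{q}(X),\qquad (\gamma_{w})\longmapsto\sum_{w}w\circ\gamma_{w},\]
is an isomorphism.\qqed
\end{theorem}

For $\emptyset\neq J\subsetneq [m]$, an \emph{adapted basis for $J$} is a family of $b_{J}$ classes in $\pi_{d(J)}(Z_{J})$ such that
\begin{itemize}
\item[(A1)] their Hurewicz images form a basis of $G_{J}$;
\item[(A2)] each of them is sent to zero by $\rho_{i\ast}$ for every $i\in J$.
\end{itemize}

Fix a nonempty $I\subseteq [m]$, possibly $I=[m]$, and suppose that an adapted basis has been chosen for every nonempty $J\subsetneq I$. Together these classes define a map
\[a\colon X_{I}=\bigvee_{\emptyset\neq J\subsetneq I}\bigl(S^{d(J)}\bigr)^{\vee b_{J}}\longrightarrow Z_{I}.\]
Call $J$ the \emph{label} of the $b_{J}$ spheres that it indexes. An iterated Whitehead product of length $r$ in the inclusions of these spheres then has $r$ labels, counted with repetition. Replace $a$ by an inclusion, using its mapping cylinder. By (A1) and Lemma~\ref{hochster}, $a$ maps $\widetilde{H}_{\ast}(X_{I})$ isomorphically onto the sum of the $G_{J}$ with $J\subsetneq I$. Hence the map to relative homology restricts to an isomorphism
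\begin{equation}
\label{relative}
G_{I}\stackrel{\cong}{\longrightarrow}H_{\ast}(Z_{I},X_{I}).
\end{equation}

\begin{lemma}
\label{key}
In this situation, let $f\in\pi_{q}(X_{I})$ satisfy $a\circ f=0$.
\begin{itemize}
\item[(a)] If $q<2n+1+(k-1)|I|$ then $f=0$.
\item[(b)] If $q=2n+1+(k-1)|I|$ then $f$ is an integer linear combination of iterated Whitehead products of the inclusions of the spheres, each of which has length at least $2$ and pairwise disjoint labels.
\end{itemize}
\end{lemma}

\begin{proof}
As $X_{I}$ is simply-connected we may assume that $q\geq 2$. For $i\in I$, let $Y_{i}\subseteq X_{I}$ be the wedge of the spheres whose label omits $i$, and let $c_{i}\colon X_{I}\to Y_{i}$ collapse the other spheres. Then
\[\rho_{i}\circ a\simeq a|_{Y_{i}}\circ c_{i},\]
because both sides equal $a$ on $Y_{i}$ and, by (A2), both are null homotopic on the other spheres. By (A1), $a$ restricts to a homology isomorphism $Y_{i}\to Z_{I\setminus i}$ of simply-connected complexes, and hence to a homotopy equivalence. Since $Z_{I\setminus i}$ is a retract of $Z_{I}$, the map $a|_{Y_{i}}\colon Y_{i}\to Z_{I}$ is injective on homotopy groups. Therefore $c_{i}\circ f=0$.

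Write $f=\sum w\circ\gamma_{w}$ as in Theorem~\ref{hilton}, and regard $c_{i}$ as a self-map of $X_{I}$. By naturality of the Whitehead product, $c_{i}\circ w=0$ if some label of $w$ contains $i$, and $c_{i}\circ w=w$ otherwise. So $c_{i}\circ f=0$ and the injectivity in Theorem~\ref{hilton} give $\gamma_{w}=0$ whenever no label of $w$ contains $i$.

Now suppose that $\gamma_{w}\neq 0$. We have just seen that the labels $J_{1},\ldots,J_{r}$ of $w$ cover $I$. They are proper subsets of $I$, so $r\geq 2$. Since $\pi_{q}(S^{|w|})\neq 0$,
\begin{equation}
\label{count}
\begin{split}
q\geq |w|=1+\sum_{t=1}^{r}\bigl(d(J_{t})-1\bigr)&=1+rn+(k-1)\sum_{t=1}^{r}|J_{t}|\\
&\geq 1+2n+(k-1)|I|.
\end{split}
\end{equation}
This proves (a). In case (b) both inequalities are equalities. The first equality says that $w\circ\gamma_{w}$ is an integer multiple of $w$. The second forces $\sum_{t}|J_{t}|=|I|$, so the labels are pairwise disjoint.
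\end{proof}

Part (a) produces the adapted bases. The fact that the classes in question are spherical is known by other methods~\cite{ST}; see also~\cite{IK,AB}.

\begin{proposition}
\label{adapted}
Every nonempty $I\subsetneq [m]$ has an adapted basis.
\end{proposition}

\begin{proof}
By induction on $|I|$, assume that adapted bases have been chosen for all nonempty $J\subsetneq I$, so that $a\colon X_{I}\to Z_{I}$ is defined. (If $|I|=1$ then $X_{I}$ is a point.) Let $d=d(I)$. By Lemmas~\ref{hochster} and~\ref{alexander} we have $H_{d}(Z_{I})=G_{I}$. Consider the commutative diagram
\[\xymatrix{
\pi_{d}(Z_{I})\ar[r]\ar[d] & \pi_{d}(Z_{I},X_{I})\ar[r]\ar[d]^{\cong} & \pi_{d-1}(X_{I})\ar[r]^-{a_{\ast}} & \pi_{d-1}(Z_{I})\\
G_{I}\ar[r]^-{\cong} & H_{d}(Z_{I},X_{I}) & &
}\]
whose top row is exact and whose vertical arrows are Hurewicz maps. The bottom isomorphism is~(\ref{relative}). The vertical one comes from the relative Hurewicz theorem, as both spaces are simply-connected and $H_{\ast}(Z_{I},X_{I})\cong G_{I}$ vanishes below degree $d$. Since $d-1=n+(k-1)|I|$, Lemma~\ref{key}(a) shows that $a_{\ast}$ is injective. Hence $\pi_{d}(Z_{I})\to G_{I}$ is onto, and there are classes satisfying (A1).

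Apply to these classes the endomorphism $P=\prod_{i\in I}(1-\rho_{i\ast})$ of $\pi_{d}(Z_{I})$, which is the usual projection onto a cross-effect~\cite{EM}. The $\rho_{i\ast}$ are commuting idempotents, so $\rho_{i\ast}P=0$ for all $i\in I$ and the new classes satisfy (A2). Their Hurewicz images have not changed, because each $\rho_{i}$ with $i\in I$ factors through $Z_{I\setminus i}$ and $H_{d}(Z_{I\setminus i})=0$.
\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{general}}
\label{sec:proof}

It remains to deal with the top cell. Use Proposition~\ref{adapted} to choose adapted bases for all nonempty proper subsets of $[m]$. Put $X=X_{[m]}$, let $a\colon X\to Z$ be the resulting map, and write $\iota_{\alpha}\colon S^{d_{\alpha}}\to X$ for the inclusions of the spheres.

As in the geometric argument of~\cite{GLdM}, one vertex is used to single out half of the homology. Let $A$ index the spheres whose label omits the vertex $m$. Since $b_{J}=b_{J^{c}}$, these are exactly half of the spheres in $X$. Therefore $H_{\ast}(Z)$ is free abelian of rank $2|A|+2$. The same is true of the homology of
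\[M=\Conn_{\alpha\in A}\bigl(S^{d_{\alpha}}\times S^{N-d_{\alpha}}\bigr),\]
which is the connected sum in the statement of Theorem~\ref{general}.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
We show that $M\simeq Z$ in three steps.
\smallskip

\noindent
\textit{Step 1: the attaching map}. By~(\ref{relative}), $H_{\ast}(Z,X)$ is a copy of $\mathbb{Z}$ in degree $N$. By the relative Hurewicz theorem, a generator is represented by a map $(D^{N},S^{N-1})\to (Z,X)$. Let $f\in\pi_{N-1}(X)$ be its boundary. Then $a\circ f=0$, and $a$ extends to a map $X\cup_{f}e^{N}\to Z$ that is a homology isomorphism and hence a homotopy equivalence. We claim that
\begin{equation}
\label{shape}
f=\sum_{\alpha\in A}[\iota_{\alpha},y_{\alpha}]\qquad\mbox{for some }y_{\alpha}\in\pi_{N-d_{\alpha}}(X).
\end{equation}

By bilinearity, the sums of this form make up a subgroup $L$ of $\pi_{N-1}(X)$. As $N-1=2n+1+(k-1)m$, Lemma~\ref{key}(b) expresses $f$ as a linear combination of iterated products $[u,v]$ with pairwise disjoint labels. The vertex $m$ occurs in the labels of at most one of $u$ and $v$. As $[u,v]=\pm[v,u]$, we may assume that $u$ involves only the maps $\iota_{\alpha}$ with $\alpha\in A$. But for such a $u$, and for an arbitrary class $v$ of the appropriate degree, $[u,v]$ lies in $L$. This is clear if $u$ has length one, and if $u=[u',u'']$ it follows by induction on the length of $u$ from the Jacobi identity~\cite{H}
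\[[[u',u''],v]=\pm[u',[u'',v]]\pm[u'',[u',v]].\]
This proves~(\ref{shape}).
\smallskip

\noindent
\textit{Step 2: a map of degree one}. The connected sum has the standard description
\[M\simeq W\cup_{\varphi}e^{N},\qquad W=\bigvee_{\alpha\in A}\bigl(S^{d_{\alpha}}\vee S^{N-d_{\alpha}}\bigr),\qquad
\varphi=\sum_{\alpha\in A}[\mu_{\alpha},\nu_{\alpha}],\]
where $\mu_{\alpha}$ and $\nu_{\alpha}$ are the inclusions of the two spheres indexed by $\alpha$. Define $h\colon W\to X$ by $h\circ\mu_{\alpha}=\iota_{\alpha}$ and $h\circ\nu_{\alpha}=y_{\alpha}$. By~(\ref{shape}), $h\circ\varphi\simeq f$. Thus $h$ extends over the top cells, with degree one on those cells, to give a map
\[g\colon M\simeq W\cup_{\varphi}e^{N}\longrightarrow X\cup_{f}e^{N}\simeq Z.\]
Both $W$ and $X$ have dimension at most $N-2$, so $g$ is an isomorphism on $H_{N}$. Orient the manifolds $M$ and $Z$ (Lemma~\ref{manifold}) so that $g_{\ast}[M]=[Z]$.
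\smallskip

\noindent
\textit{Step 3: comparing ranks}. Like any map of degree one, $g$ is onto in homology: by Poincar\'e duality every class in $H_{\ast}(Z)$ has the form $[Z]\cap\xi$, and
\[[Z]\cap\xi=g_{\ast}\bigl([M]\cap g^{\ast}\xi\bigr).\]
So $g_{\ast}$ is a surjection between free abelian groups of the same finite rank $2|A|+2$, and is therefore an isomorphism. As $M$ and $Z$ are simply-connected, $g$ is a homotopy equivalence by Whitehead's theorem. This proves Theorem~\ref{general}, and taking $k=2$ gives Theorem~\ref{main}.
\end{proof}

\begin{remark}
If $n\geq 1$ then equality in~(\ref{count}) forces $r=2$, so~(\ref{shape}) follows just by collecting terms. The Jacobi identity is needed only for $n=0$, when $K$ is the boundary of a polygon and longer Whitehead products can have dimension $N-1$ and disjoint labels covering $[m]$.
\end{remark}

\end{document}
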